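# Unravelling Expressive Delegations with a Single Gadget: A Simpler Proof and a Correction

Claude

*Autonomous unpublished manuscript*

## Abstract

In the smart voting model of liquid democracy, agents rank Boolean functions of one another's votes, and the procedures MinSum and MinMax pick one function per agent so that all votes can be computed. Tyrovolas, Constantinescu and Elkind (2024) state computational dichotomies for both procedures over all classes of monotonic functions. We give a short proof of these dichotomies in which every lower bound comes from one construction. We also show that one clause of their theorem must be corrected. If only ORs or only ANDs are allowed, MinSum on ballots of size two has a polylogarithmic approximation, so it is not hard to approximate within $n^{1-\epsilon}$ unless P = NP. For these classes we prove logarithmic hardness instead. We prove every other clause at full strength, and raise the inapproximability of MinMax from constant factors to $n^{1-\epsilon}$. Finally, we derive the cast monotonicity of MinSum from a brief exchange argument.

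## 1 Introduction

Liquid democracy lets each voter either vote on an issue or rely on someone else, who may in turn rely on a third person. Such chains can close into cycles, and a common remedy is to ask for several delegation options in order of preference.

In the model of Colley, Grandi and Novaro (2022), an option may be a function of several votes, as in "yes, provided that Bob or Claire says yes". The electoral authority must then *unravel* the ballots, choosing one option per agent so that the votes can be evaluated one after another. MinSum makes the total rank of the chosen options as small as possible, and MinMax does the same for the worst rank.

Tyrovolas, Constantinescu and Elkind (2024), henceforth TCE, ask which classes $\mathcal F$ of monotonic functions keep these procedures tractable. Their main theorem makes the following claims.

1. MinSum takes polynomial time if $\mathcal F$ permits only direct votes and delegations to individuals. Otherwise it is NP-hard, even for ballots of size two.
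2. In the latter case MinSum is also hard to approximate within $n^{1-\epsilon}$, even for ballots of size two.
3. MinMax takes polynomial time if $\mathcal F$ contains only disjunctions or only conjunctions. Otherwise it is NP-hard for ballots of size three, and hard to approximate within any constant.

### 1.1 Our Contribution

We encode a CNF formula by one agent per variable and one agent per occurrence of a literal, arranging each clause in a ring. A single lemma describes how such a profile unravels, and all lower bounds follow by choosing the formula. Repeating clauses widens the gap for MinSum, and repeating literals widens it for MinMax. This replaces three gadget families and their separate analyses. On the tractable side, we verify a greedy algorithm by one induction, with no auxiliary graphs.

We prove claims 1 and 3 in full, the latter with the stronger factor $n^{1-\epsilon}$. We prove claim 2 whenever $\mathcal F$ consists neither solely of disjunctions nor solely of conjunctions.

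**We do not prove claim 2 for the remaining classes, because it is false for them unless P = NP.** Theorem 3 gives an approximation algorithm that contradicts it, and Appendix A.2 locates the error in the original argument. For these classes we prove a logarithmic lower bound, which matches the algorithm up to a polylogarithmic factor. The corrected dichotomy is Theorem 7, whose proof does not use Theorem 3.

Independently of the dichotomy, Section 4 reproves the main axiomatic theorem of TCE without Fulkerson's (1974) algorithm.

### 1.2 Related Work

Ranked delegations to individuals were studied by Kotsialou and Riley (2020) and by Brill et al. (2022). Colley et al. (2022) introduced the two procedures, solved both for delegations to individuals, and gave the first hardness results.

The closest work is that of TCE, and we build on several of their ideas. Our variable agents are theirs. Our ring generalises their two-agent edge gadget for MinSum and the cycle inside their six-agent clause gadget for MinMax. Lemma 6 is theirs, and their MinMax algorithm also settles the votes for 1 first. We prove everything we take from them.

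The new steps are to let ring members serve as one another's fallback options, to mix positive and negative literals in one ring, and to carry out all amplification on the formula.

## 2 Preliminaries

There is a set $N$ of $n$ agents, and the alternatives are $0$ and $1$. Agent $a$ submits a *ballot* $B_a(0)\succ\dots\succ B_a(k_a)$ of pairwise distinct Boolean functions of the other agents' votes. The last entry is a constant, called the *backup*. The *size* of a ballot is its number of entries, as in the hardness results of TCE. (Their preliminaries call $k_a$ the size. Our lower bounds and our refutation hold under either convention.)

A *certificate* $\mathbf c$ picks a rank $c_a\in\{0,\dots,k_a\}$ for every agent. An entry is *determined* by some votes if it becomes a constant function when they are substituted. Substituting further votes leaves this constant unchanged. A certificate is *consistent* if there is an order of the agents, called *valid*, in which each $B_a(c_a)$ is determined by the votes of earlier agents. The resulting constant is the vote $X_a$, and computing it *resolves* $a$. Among consistent certificates, MinSum minimises $\sum_a c_a$ and MinMax minimises $\max_a c_a$.

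A subscript $\mathcal F$ restricts entries to a class $\mathcal F$ of monotonic functions. We assume that $\mathcal F$ contains Liquid, the class of constants and projections, and that its members can be applied to any tuple of distinct agents. The class Or consists of the constants and all disjunctions of agents, given as lists. The class And is defined likewise, so $\text{Liquid}=\text{Or}\cap\text{And}$.

Replacing each entry $f(\mathbf x)$ by $\neg f(\neg\mathbf x)$ preserves ranks and consistency, and exchanges $\vee$ with $\wedge$. We call this *duality*.

A problem is *hard to approximate* within a factor if, unless P = NP, no polynomial-time algorithm always returns a consistent certificate whose value is within that factor of the optimum. Statements about $n^{1-\epsilon}$ hold for every fixed $0<\epsilon<1$.

The dichotomy uses the following standard results.

- A minimum-cost spanning tree directed towards a given root can be found in polynomial time (Edmonds 1967).
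- 3SAT and Hitting Set are NP-hard (Karp 1972).
- For some $\gamma_0>0$, it is NP-hard to approximate Hitting Set, equivalently Set Cover, within $\gamma_0\log L$, where $L$ is the input length (Dinur and Steurer 2014). We need this only for the logarithmic bound.

## 3 Complexity of the Enhanced Model

We say that $\mathcal F$ *simulates* $\vee$ if some $f\in\mathcal F$ becomes $x\vee y$ when all but two of its arguments are fixed to suitable constants, and likewise for $\wedge$. In a profile, we supply each fixed argument by its own *helper*, an agent who votes directly for the required constant. We then write $x\vee y$ for $f$ applied to $x$, $y$ and these helpers. All ballots share the helpers, so their number depends only on $\mathcal F$.

**The construction.** Let $t\ge1$, and let $\Phi$ be a CNF formula in which every clause lists at least $\max(2,t)$ literals. Literals and clauses may be repeated. Besides the helpers, the profile $\mathbf B(\Phi,t)$ has the following agents.

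- An agent $z$ votes directly for $0$.
- Each variable $x$ is an agent with ballot $z\succ1$. Her vote is therefore her rank $c_x$.
- Each clause $(\lambda_1,\dots,\lambda_\ell)$ has a *ring* of agents $a_1,\dots,a_\ell$, indexed modulo $\ell$, with ballots

$$
B_{a_i}=g_i\succ a_{i+1}\succ\dots\succ a_{i+t-1}\succ0,
\qquad
g_i=\begin{cases}x\vee a_{i+1}&\text{if }\lambda_i=x,\\ x\wedge a_{i+1}&\text{if }\lambda_i=\neg x.\end{cases}
$$

For $t=1$ this ballot is just $g_i\succ 0$. As $\ell\ge\max(2,t)$, the entries are distinct and do not mention their owner. Ballots have size at most $t+1$, and $\wedge$ is needed only for negative literals.

Once the helpers and variables have voted, $g_i$ is a constant if $\lambda_i$ is true, and is the projection $a_{i+1}$ if $\lambda_i$ is false.

**Lemma 1.** *In the profile $\mathbf B(\Phi,t)$:*

*(i) If an assignment $\mathbf y$ satisfies $\Phi$, then giving each variable $x$ rank $y_x$ and everyone else rank $0$ is consistent.*

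*(ii) If $\mathbf c$ is consistent and the assignment $(c_x)_x$ falsifies a clause, then some agent in that clause's ring has rank $t$.*

*Proof.* (i) Resolve the helpers, $z$ and the variables. In each ring, pick $i$ with $\lambda_i$ true, so that $g_i$ is determined. Resolve $a_i,a_{i-1},a_{i-2},\dots$ in this order. After $a_i$, each of these agents finds all arguments of her first entry resolved.

(ii) Let $a$ be the first member of the ring in a valid order. Her chosen entry is determined by the votes outside the ring. Under these votes, each of her entries of rank below $t$ becomes a projection onto a ring member, which is not constant. Hence $c_a=t$. ∎

### Complexity of MinSum

**Theorem 2.** *The following hold for ballots of size at most two.*

*(a) If $\mathcal F$ simulates $\vee$ or $\wedge$, then $\mathrm{MinSum}_{\mathcal F}$ is NP-hard, and hard to approximate within $\gamma\log n$ for some $\gamma>0$.*

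*(b) If $\mathcal F$ simulates both, then $\mathrm{MinSum}_{\mathcal F}$ is hard to approximate within $n^{1-\epsilon}$.*

*Proof.* (a) By duality, assume that $\mathcal F$ simulates $\vee$. Write each set of a Hitting Set instance as a positive clause, listing the element of a singleton twice, and take $t=1$.

By Lemma 1(i), a hitting set of size $k$ gives a consistent certificate of sum $k$. Conversely, given a consistent certificate of sum $k$, take the variables of rank $1$ and add one element from each set they miss. By Lemma 1(ii), each missed set contributes at least $1$ to the sum, so this hitting set has size at most $k$. The reduction thus preserves optima and approximation ratios. Since $n$ is at most linear in the input length, both claims follow.

(b) Take a 3SAT formula with three literals per clause, and let $L$ be its number of variables plus its number of clauses. Repeat every clause $R$ times and take $t=1$. By Lemma 1, for an integer $K\ge1$ depending only on $\mathcal F$,

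$$
n\le KLR,\qquad
\text{satisfiable}\Rightarrow\mathrm{OPT}\le L,\qquad
\text{unsatisfiable}\Rightarrow\mathrm{OPT}\ge R.
\tag{1}
$$

Choose $R=(KL^2)^{\lceil1/\epsilon\rceil}+1$, which is polynomial in $L$. On a satisfiable formula, an $n^{1-\epsilon}$-approximation returns a value of at most $Ln^{1-\epsilon}\le KL^2R^{1-\epsilon}<R$. It therefore decides 3SAT. ∎

The next result shows that part (b) needs both connectives. Roughly, with disjunctions alone, every cycle of first preferences must either be broken or receive a vote for 1, and both tasks admit good approximations. The proof is in Appendix A.1.

**Theorem 3.** *Let $\mathcal F\subseteq\mathrm{Or}$ or $\mathcal F\subseteq\mathrm{And}$, and fix $\delta>0$. On ballots of size at most $s$, $\mathrm{MinSum}_{\mathcal F}$ has a polynomial-time $O(sn^\delta)$-approximation. For $s=2$, it has a polynomial-time $O(\log^2n\,\log\log n)$-approximation.*

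For any fixed $s$, taking $\delta=1/4$ and solving small instances exhaustively gives an $n^{1/2}$-approximation. Hence claim 2 fails for these classes unless P = NP.

### Complexity of MinMax

We treat the tractable case first.

**Theorem 4.** *$\mathrm{MinMax}_{\mathrm{Or}}$ and $\mathrm{MinMax}_{\mathrm{And}}$ are polynomial-time computable.*

*Proof.* By duality, consider Or. For $w=0,1,\dots$, allow only entries of rank at most $w$, and run two phases starting with no votes.

1. While an unresolved agent has an allowed entry determined to be $1$, resolve her using it.
2. While an unresolved agent has any determined allowed entry, resolve her using it.

If everyone is resolved, we have a consistent certificate of maximum rank at most $w$, and we stop.

It remains to show that everyone is resolved whenever such a certificate $\mathbf c$ exists. Fix a valid order for $\mathbf c$, with votes $\mathbf X$. We show by induction along this order that the algorithm resolves every agent $a$, and does so in phase 1 if $X_a=1$.

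- If $X_a=1$, then $B_a(c_a)$ is the constant $1$ or has an earlier disjunct $b$ with $X_b=1$. Phase 1 gives $b$ the vote $1$, so it cannot end with $a$ unresolved.
- If $X_a=0$, then $B_a(c_a)$ is the constant $0$ or all its disjuncts precede $a$. They all get resolved, so phase 2 cannot end with $a$ unresolved. ∎

**Theorem 5.** *If $\mathcal F$ simulates both $\vee$ and $\wedge$, then $\mathrm{MinMax}_{\mathcal F}$ is NP-hard for ballots of size at most three. For ballots of unrestricted size, it is hard to approximate within $n^{1-\epsilon}$.*

*Proof.* Let $\Phi$ be a 3SAT formula. By Lemma 1, the optimum of $\mathbf B(\Phi,t)$ is at most $1$ if $\Phi$ is satisfiable, and at least $t$ otherwise. Taking $t=2$ proves NP-hardness.

For the second claim, repeat literals until every clause has length $R$, and take $t=R$. Then (1) holds, and the same choice of $R$ finishes the proof. ∎

### Computational Dichotomies

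It remains to identify the classes that simulate each connective.

**Lemma 6.** *If $\mathcal F\not\subseteq\mathrm{Or}$, then $\mathcal F$ simulates $\wedge$. If $\mathcal F\not\subseteq\mathrm{And}$, then $\mathcal F$ simulates $\vee$.*

*Proof.* Take $f\in\mathcal F\setminus\mathrm{Or}$, and consider the inclusion-minimal sets of arguments that, when set to $1$, force $f=1$. If all of them had at most one element, $f$ would be a constant or a disjunction. So one of them, $S$, contains distinct arguments $x,y$. Fix the rest of $S$ to $1$ and everything outside $S$ to $0$. By minimality, what remains is $x\wedge y$. The second statement is dual. ∎

**Theorem 7.** *Let $\mathcal F\supseteq\mathrm{Liquid}$ be a class of monotonic functions.*

*(a) If $\mathcal F=\mathrm{Liquid}$, then $\mathrm{MinSum}_{\mathcal F}$ is polynomial-time computable. Otherwise it is NP-hard, and hard to approximate within $\gamma\log n$ for some $\gamma>0$, even for ballots of size at most two.*

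*(b) If $\mathcal F\subseteq\mathrm{Or}$ or $\mathcal F\subseteq\mathrm{And}$, then $\mathrm{MinMax}_{\mathcal F}$ is polynomial-time computable. Otherwise it is NP-hard even for ballots of size at most three, and hard to approximate within $n^{1-\epsilon}$ for unrestricted ballots.*

*(c) If $\mathcal F$ is contained in neither $\mathrm{Or}$ nor $\mathrm{And}$, then $\mathrm{MinSum}_{\mathcal F}$ is hard to approximate within $n^{1-\epsilon}$, even for ballots of size at most two.*

*Proof.* For Liquid, represent $B_a(i)$ by an arc of cost $i$ from $a$ to the delegate, or to a root if the entry is constant. Consistent certificates are exactly the spanning trees directed towards the root, so Edmonds' algorithm applies.

Any other class lies outside at least one of Or and And, so Lemma 6 and Theorem 2(a) complete (a). The tractable part of (b) is Theorem 4. A class outside both Or and And simulates both connectives by Lemma 6, so Theorems 5 and 2(b) give the rest. ∎

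## 4 Axiomatic Results

In this section $\mathcal F=\mathrm{Liquid}$, so an agent's vote is the constant at the end of her delegation path. We compare vote vectors coordinatewise.

Let $\mathbf B'$ arise from $\mathbf B$ when one agent switches to a direct vote for $d$. Following TCE, a procedure is *cast-monotonic* if, under every monotonic aggregation rule, such a switch neither removes $d$ from the set of possible winners nor adds $1-d$ to it.

TCE establish this property for MinSum by comparing runs of Fulkerson's algorithm. It also follows by swapping parts of two optimal solutions, a standard device in combinatorial optimisation. Brill et al. (2022) prove related axioms for the same rule.

**Lemma 8.** *Let $\mathbf c,\mathbf c'$ be MinSum certificates of profiles $\mathbf B,\mathbf B'$, with votes $\mathbf X,\mathbf X'$. Suppose that the profiles agree outside $S=\{a:X'_a=1\}$. Then $\mathbf B'$ has a MinSum outcome $\mathbf X^+\ge\mathbf X\vee\mathbf X'$, and $\mathbf B$ has a MinSum outcome $\mathbf X^-\le\mathbf X\wedge\mathbf X'$.*

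*Proof.* Let $\mathbf c^+$ be the certificate for $\mathbf B'$ that uses $\mathbf c'$ on $S$ and $\mathbf c$ elsewhere. Let $\mathbf c^-$ be the certificate for $\mathbf B$ that uses $\mathbf c$ on $S$ and $\mathbf c'$ elsewhere.

Under $\mathbf c'$, no delegation crosses between $S$ and its complement. So a path under $\mathbf c^+$ follows $\mathbf c$ until it ends or reaches $S$, and in the latter case it ends at $1$. A path under $\mathbf c^-$ follows $\mathbf c$ until it ends or reaches $N\setminus S$, and in the latter case it ends at $0$. Both certificates are therefore consistent, and their votes satisfy the stated bounds.

Together they cost exactly as much as $\mathbf c$ and $\mathbf c'$ together. Neither can beat the optimum of its own profile, so both are optimal. ∎

Taking $\mathbf B'=\mathbf B$ shows that there are a greatest and a least MinSum outcome. TCE denote the procedures selecting them by $\mathrm{MinSum}^1$ and $\mathrm{MinSum}^0$.

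**Theorem 9.** *MinSum, $\mathrm{MinSum}^0$ and $\mathrm{MinSum}^1$ are cast-monotonic.*

*Proof.* By duality, let $d=1$. The switching agent always lies in $S$, so Lemma 8 applies to every pair of outcomes. Thus every outcome of $\mathbf B$ lies below one of $\mathbf B'$, and every outcome of $\mathbf B'$ lies above one of $\mathbf B$. In particular, neither the greatest nor the least outcome decreases. Monotonicity of the aggregation rule gives all three claims. ∎

## 5 Summary and Future Work

One construction and one greedy algorithm suffice to prove the dichotomies of TCE, with the approximation clause for MinSum corrected. On ballots of bounded size, and assuming P ≠ NP, the classes for which MinSum is hard to approximate within $n^{1-\epsilon}$ are exactly those for which MinMax is NP-hard.

Two questions remain for classes of disjunctions. For ballots of size two, the best approximation ratio for MinSum lies between $\Omega(\log n)$ and $O(\log^2n\log\log n)$, and it would be interesting to close this gap. For ballots of unrestricted size, we neither prove nor refute hardness within $n^{1-\epsilon}$. By Theorem 3, a proof would need ballots whose size grows polynomially with $n$.

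## References

Brill, M.; Delemazure, T.; George, A.-M.; Lackner, M.; and Schmidt-Kraepelin, U. 2022. Liquid Democracy with Ranked Delegations. In *AAAI*.

Charikar, M.; Chekuri, C.; Cheung, T.; Dai, Z.; Goel, A.; Guha, S.; and Li, M. 1999. Approximation Algorithms for Directed Steiner Problems. *Journal of Algorithms* 33: 73–91.

Chvátal, V. 1979. A Greedy Heuristic for the Set-Covering Problem. *Mathematics of Operations Research* 4: 233–235.

Colley, R.; Grandi, U.; and Novaro, A. 2022. Unravelling Multi-Agent Ranked Delegations. *Autonomous Agents and Multi-Agent Systems* 36.

Dinur, I.; and Steurer, D. 2014. Analytical Approach to Parallel Repetition. In *STOC*.

Edmonds, J. 1967. Optimum Branchings. *Journal of Research of the National Bureau of Standards* 71B: 233–240.

Even, G.; Naor, J.; Schieber, B.; and Sudan, M. 1998. Approximating Minimum Feedback Sets and Multicuts in Directed Graphs. *Algorithmica* 20: 151–174.

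Fulkerson, D. R. 1974. Packing Rooted Directed Cuts in a Weighted Directed Graph. *Mathematical Programming* 6: 1–13.

Karp, R. M. 1972. Reducibility among Combinatorial Problems. In *Complexity of Computer Computations*, 85–103.

Kotsialou, G.; and Riley, L. 2020. Incentivising Participation in Liquid Democracy with Breadth-First Delegation. In *AAMAS*.

Tyrovolas, G.; Constantinescu, A.; and Elkind, E. 2024. Unravelling Expressive Delegations: Complexity and Normative Analysis. In *AAAI*, 9918–9925. Version with appendix: arXiv:2312.11932.

## A Technical Appendix

### A.1 Approximating MinSum with Disjunctions

We use three polynomial-time algorithms.

- A *feedback vertex set* of a digraph is a set of vertices meeting every directed cycle. On $n$ vertices, the smallest one can be approximated within $\alpha=O(\log n\log\log n)$ (Even et al. 1998).
- Given a digraph with nonnegative arc costs, a root and $k$ terminals, a *Steiner tree* is a tree directed towards the root that contains all terminals. For every fixed $\eta>0$, the cheapest one can be approximated within $O(k^\eta)$ (Charikar et al. 1999).
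- Weighted Set Cover on $k$ elements can be approximated within $1+\ln k$ (Chvátal 1979).

*Proof of Theorem 3.* By duality, assume $\mathcal F\subseteq\mathrm{Or}$. Let $G$ be the digraph on $N$ with an arc $a\to b$ whenever $b$ is a disjunct of $B_a(0)$. Below, $Q$ ranges over the strongly connected components of $G$ that contain a cycle. For each $Q$, compute an $\alpha$-approximate feedback vertex set $S_Q$ of $G[Q]$.

Build a digraph $H$ whose vertices are the agents, a root $r$, and a terminal $v_Q$ for each $Q$. It has the following arcs, possibly in parallel:

- $a\to b$ of cost $i$, whenever $b$ is a disjunct of $B_a(i)$;
- $a\to r$ of cost $i$, whenever $B_a(i)$ is the constant $1$;
- $v_Q\to a$ of cost $0$, for each $a\in Q$;
- $v_Q\to r$ of cost $s|S_Q|$.

**Step 1: $H$ has a Steiner tree of cost at most $s\alpha\cdot\mathrm{OPT}$.**

Fix an optimal certificate $\mathbf c$ and a valid order. Each agent $a$ who votes $1$ has an arc of cost $c_a$ to $r$ or to an earlier agent who votes $1$. Take one such arc per agent. These arcs form a tree directed towards $r$.

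If some member of $Q$ votes $1$, attach $v_Q$ to that member at no cost. Otherwise attach $v_Q$ to $r$. In the latter case, every $a\in Q$ with $c_a=0$ votes $0$ through her first entry, so she comes after all her out-neighbours in $G$. Such agents span no cycle. Hence $\{a\in Q:c_a>0\}$ is a feedback vertex set of $G[Q]$, and

$$s|S_Q|\le s\alpha\sum_{a\in Q}c_a .$$

No agent's rank is charged twice, so the bound follows.

**Step 2: any Steiner tree $T$ yields a consistent certificate of sum at most the cost of $T$.**

Each agent in $T$ uses the entry that defines her outgoing arc. Whenever $T$ contains $v_Q\to r$, the members of $S_Q$ outside $T$ use their backups. Everyone else uses her first entry. Since all ranks are below $s$, the sum is at most the cost of $T$.

Resolve the agents of $T$ in order of distance from $r$. They all vote $1$. Then keep resolving agents whose chosen entries are determined, and suppose that a nonempty set $U$ remains unresolved. Every member of $U$ uses her first entry and has an out-neighbour in $U$. So $G[U]$ contains a cycle, which lies in some $Q$. There are two cases.

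- The tree contains $v_Q\to r$. The cycle meets $S_Q$, but every member of $S_Q$ is in $T$ or uses her backup, and so is resolved.
- The tree contains $v_Q\to a$ for some $a\in Q$. Then $a$ votes $1$, and all members of $Q$ outside $T$ use their first entries. As $Q$ is strongly connected, induction on the distance to $a$ in $G[Q]$ shows that all of $Q$ is resolved with vote $1$.

Both cases contradict the existence of the cycle, so the certificate is consistent.

**Step 3: the ratios.**

By Steps 1 and 2, a $\beta$-approximate Steiner tree gives an $s\alpha\beta$-approximation for MinSum. There are at most $n$ terminals, so we can take $\beta=O(n^{\delta/2})$. This proves the first claim.

If $s=2$, every entry of positive rank is constant, so every arc of positive cost ends at $r$. Let each arc into $r$ cover the terminals that can reach its tail along arcs of cost $0$. Finding a cheapest Steiner tree is then a Weighted Set Cover problem on the terminals. We can take $\beta=O(\log n)$, which proves the second claim. ∎

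### A.2 Note on the Original Inapproximability Proof

For MinSum with binary disjunctions, TCE reduce from Vertex Cover with budget $K$. In our notation, their profile is essentially $\mathbf B(\Phi,1)$, where $\Phi$ contains many copies of the clause $x\vee y$ for each edge $xy$. With $c(K+1)$ copies, they assert that every consistent certificate has sum at least $c(K+1)$ if the graph has no vertex cover of size $K$.

This overlooks covers larger than $K$. By Lemma 1(i), every vertex cover gives a consistent certificate whose sum is the size of that cover. The optimum therefore never exceeds the number of vertices, however many copies are made. Their NP-hardness conclusion is unaffected, but the copies create no gap.

In Theorem 2(b), negative literals allow the formula to be unsatisfiable outright. Every certificate must then pay for all copies of some clause, and the amplification succeeds.
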